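\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf A short proof of the limit theorems for stabilizing functionals
of Gibbs point processes}
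\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\em Mathematics Subject Classification.} Primary 60F05, 60G55;
secondary 60D05.}
\footnotetext{{\em Key words and phrases.} Gibbs point processes,
stabilization, Berry--Esseen bound, Efron--Stein inequality.}}

\begin{abstract}
Let $\Po^\Psi$ be a Gibbs point process on $\R^d$ with an exponentially
localized potential, observed in a cube of volume $\la$, and weight each of
its points by a stabilizing score. Schreiber and Yukich established a weak law
of large numbers, variance asymptotics and a central limit theorem with a rate
for the resulting random measures. We give a short and self-contained proof of
these results. It rests on one coupling, in which the randomness far from a
unit cube is redrawn, and on a one-page Fourier argument, in which the
Efron--Stein inequality makes a conditional characteristic function decay. The
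rate obtained is $(\log\la)^{2d}\la^{-1/2}$.
\end{abstract}

\section{Introduction}

Many statistics of a finite set $\X\subset\R^d$, such as the length of its
nearest neighbor graph, can be written as
\begin{equation}
\sum_{x\in\X}\xi(x,\X),
\end{equation}
where the score $\xi(x,\X)$ describes $\X$ as seen from $x$. The score
\emph{stabilizes} if it is determined by the points within a finite random
distance of $x$. For Poisson input, stabilization and a moment bound lead to
laws of large numbers, variance asymptotics and Gaussian limits
\cite{PY1,BY,PY2,Pe}.

Schreiber and Yukich \cite{SY} carried this theory over to Gibbs processes
$\Po^\Psi$ with exponentially localized potentials. Put
$Q_\la:=[-\la^{1/d}/2,\la^{1/d}/2]^d$ and
\begin{equation}\label{mu}
\mu_\la:=\sum_{x\in\Po^\Psi\cap Q_\la}
\xi(x,\Po^\Psi\cap Q_\la)\,\delta_{x/\la^{1/d}} .
\end{equation}
For bounded $f$ they identify the limits of
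$\la^{-1}\langle f,\mu_\la\rangle$ and $\la^{-1}\Var\langle f,\mu_\la\rangle$,
where $\langle f,\mu\rangle:=\int f\,d\mu$, and they obtain a normal
approximation with error $O((\log\la)^{3d}\la^{-1/2})$. Their argument starts
from a clustering lemma and then adapts three methods made for Poisson input:
the cumulants of \cite{BY}, the treatment of bounded test functions and low
moments in \cite{Pe}, and the approach of \cite{PY2}, which relies on the
theorem of Chen and Shao \cite{CS} for dependency graphs.

Xia and Yukich \cite{XY} lowered the exponent $3d$ to $2d$ by Stein's method.
Hirsch, Otto and Svane \cite{HOS1,HOS2} reached further Gibbs processes by
means of disagreement couplings and Palm couplings. Input with fast decay of
dependence is treated through cumulants in \cite{BYY}, and through Stein's
method, in the Wasserstein distance, in \cite{CXY}. For Poisson input, second
order Poincar\'e inequalities give rates without logarithms \cite{TY}.

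The purpose of this paper is to derive all the general theorems of \cite{SY},
with the rate of \cite{XY}, from two short lemmas. The Gibbs process is a
function of a space-time Poisson process. Lemma \ref{resample} says that
redrawing this Poisson process far from a unit cube rarely changes the scores
in the cube. Redrawing preserves laws, so the approximating scores need no
moment estimates of their own. This lemma gives the law of large numbers and
the variance, and it reduces the central limit theorem to sums of local
functions of independent variables. Lemma \ref{BE} is a Berry--Esseen bound for
such sums, which we prove directly.

The proof uses no cumulants, multi-point clustering, Palm couplings, Stein
equation or concentration inequality, and it quotes no normal approximation
theorem. Apart from textbook facts on Poisson and Markov processes, the outside
tools are the Efron--Stein inequality and Esseen's smoothing inequality. From
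\cite{SY} we take only the definitions, which Section 2 recalls. Section 3
states the theorems, Section 4 proves them, and Section 5 gives examples.

\section{Gibbs point processes and stabilizing functionals}

We write $B_r(x)$ for the closed Euclidean ball and $I_z:=z+[-1/2,1/2)^d$ for
the unit cube at $z\in\Z^d$. All functionals are assumed measurable. The
positive constants $C,c$ may change from line to line. They depend only on the
model, the score and the moment exponents.

\subsection{Localized potentials}

Let $\Po$ be a Poisson process of intensity $\tau>0$ on $\R^d$. Let $\Psi$ be a
translation invariant, hereditary potential on finite configurations, with
values in $[0,\infty]$ and with $\Psi(\emptyset)<\infty$. For bounded $D$, the
Gibbs process $\Po^\Psi_D$ has density proportional to $e^{-\Psi}$ with respect
to $\Po\cap D$. Put
\[
\Delta(x,\X):=\Psi(\X\cup\{x\})-\Psi(\X),\qquad \ka(x,\X):=e^{-\Delta(x,\X)} .
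\]
When $\Psi(\X)=\infty$, any translation invariant convention compatible with
\eqref{loc} below will do.

Let $\psi:[0,\infty)\to[0,1]$ be right-continuous and decrease to $0$. The
potential is \emph{$\psi$-localized} if $\Delta\ge0$,
$\Delta(\zero,\emptyset)<\infty$, and $\ka(x,\X)$ lies between two functions of
$\X\cap B_r(x)$ that differ by at most $\psi(r)$. Thus $0\le\ka\le1$,
$\ka(\zero,\emptyset)>0$, and
\begin{equation}\label{loc}
|\ka(x,\X)-\ka(x,\Y)|\le\psi(r)\quad\text{whenever }\X\cap B_r(x)=\Y\cap B_r(x).
\end{equation}
Hence $\ka(x,\X):=\lim_{r\to\infty}\ka(x,\X\cap B_r(x))$ extends $\ka$, and
\eqref{loc}, to locally finite $\X$.

\subsection{The graphical construction}

We recall the construction of \cite{SY}, which follows Ferrari, Fern\'andez and
Garcia \cite{FFG}. Let $\Pi$ be a Poisson process of particles whose positions
and birth times $(x,t)\in\R^d\times\R$ have intensity $\tau\,dx\,dt$. Each
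particle carries three independent marks: a standard exponential lifetime, a
range $\eta$ with $\PP[\eta>r]=\psi(r)$, and a uniform variable $U\in[0,1]$.
The positions of the particles alive at time $0$ form a copy of $\Po$.

The \emph{parents} of a particle born at $(x,t)$ are the particles in
$B_\eta(x)$ that are alive just before $t$. Each particle is accepted or
rejected at birth by a translation invariant rule that reads only $\eta$, $U$
and the accepted parents. Averaged over $\eta$ and $U$, the rule accepts with
probability $\ka(x,\X)$, where $\X$ is the set of accepted particles then
alive.\footnote{The form of the rule plays no role below. Here is one. Put
$F:=1-\psi$, let $\ell_s$ be the infimum of $\ka(x,\Y)$ over all $\Y$ agreeing
with $\X$ on $B_s(x)$, and set
$G(r):=\min\{F(r),\inf_{s\le r}(\ell_s+F(r)-F(s))\}$. Then $G(r)$ depends only
on $\X\cap B_r(x)$. Since $\ell_s$ increases, $0\le dG\le dF$, and by
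\eqref{loc}, $\ka(x,\X)-\psi(r)\le G(r)\le\ka(x,\X)$. Accept if $U$ is at most
the left derivative $dG/dF$ at $\eta$. This has probability
$G(\infty)=\ka(x,\X)$.}

Let $D$ be bounded, and keep only the particles located in $D$. There are
arbitrarily early times at which none of them is alive, so all decisions are
determined by induction on the birth time. The accepted particles form a
stationary birth and death process, with birth intensity $\tau\ka(x,\cdot)\,dx$
on $D$ and unit death rates. This process returns to $\emptyset$, so it has only
one invariant law, and by detailed balance that is the law of $\Po^\Psi_D$. We
write $\ga^D$ for its state at time $0$. It is a function of the particles of
$\Pi$ located in $D$.

\subsection{Exponential localization and the infinite volume process}

The \emph{clan} $\An[A]$ consists of the particles alive in $A$ at time $0$,
their parents, the parents of these, and so on. Its diameter is that of its set
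of positions.

\begin{defn}
A $\psi$-localized potential is \emph{exponentially localized} if, for all
$r\ge0$,
\begin{equation}\label{clan}
\psi(r)\le Ce^{-cr}\quad\text{and}\quad
\PP\big[\diam\An[I_\zero]\ge r\big]\le Ce^{-cr}.
\end{equation}
\end{defn}

The definition in \cite[Section 2.3]{SY} requires the second bound in each
bounded domain, with constants independent of the domain. This gives
\eqref{clan} as the domain increases to $\R^d$. Proposition \ref{crit} below is
an explicit sufficient condition. From now on $\Psi$ is exponentially
localized.

A bounded clan is finite, since it cannot reach back past a time at which a box
containing it was empty. So every particle alive at time $0$ has a well defined
status. The positions of the accepted ones form the infinite volume Gibbs
process $\Po^\Psi$, which we abbreviate to $\ga$. It is stationary and is
contained in a copy of $\Po$. If $I_z$ and its clan lie in $D$, then the same
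decisions are made on the clan in $D$ as in $\R^d$. Therefore
\begin{equation}\label{agree}
\PP[\ga\cap I_z\ne\ga^D\cap I_z]\le Ce^{-c\,\dist(I_z,D^c)}.
\end{equation}

We also need the Georgii--Nguyen--Zessin formula: for $h\ge0$,
\begin{equation}\label{GNZ}
\E\sum_{x\in\ga}h(x,\ga)
=\tau\int_{\R^d}\E\big[h(x,\ga\cup\{x\})\,\ka(x,\ga)\big]\,dx .
\end{equation}
For $\Po$, with $\ka\equiv1$, this is Mecke's formula \cite[Chapter 4]{LP}.
Inserting the density $e^{-\Psi}$ gives it for $\ga^D$, with the integral over
$D$. Now let $h$ be bounded, vanish for $x$ outside a bounded set, and depend
only on the configuration in a bounded set. By \eqref{loc}, \eqref{agree} and
Poisson domination, both sides converge as $D\uparrow\R^d$. A monotone class
argument gives \eqref{GNZ} for all $h\ge0$.

\subsection{Stabilizing functionals}

Let $\xi(x,\X)$ be a translation invariant real score on finite configurations,
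with the convention $\xi(x,\X)=\xi(x,\X\cup\{x\})$. Put $Q_\infty:=\R^d$ and
$\ga_\la:=\ga\cap Q_\la$ for $1\le\la\le\infty$. For $x\in Q_\la$, let
$R_\la(x)$ be the infimum of those $r$ for which
$\xi(x,(\ga_\la\cap B_r(x))\cup\A)$ takes the same value for all finite
$\A\subset Q_\la\setminus B_r(x)$. Set
\[
t_\la(s):=\sup_{x\in Q_\la}\PP[R_\la(x)\ge s].
\]
We call $\xi$ \emph{stabilizing} if $R_\infty(\zero)<\infty$ almost surely, that
is, if $t_\infty(s)\to0$. In that case
$\xi(x,\ga):=\lim_{r\to\infty}\xi(x,\ga\cap B_r(x))$ exists almost surely. We
call $\xi$ \emph{exponentially stabilizing} if $t_\la(s)\le Ce^{-cs}$ for all
$1\le\la\le\infty$. It satisfies the \emph{$p$-moment condition} if
\begin{equation}\label{mom}
w_p:=\sup_{1\le\la<\infty}\ \sup_{x\in Q_\la}
\big(\E\big[|\xi(x,\ga_\la)|^p\,\ka(x,\ga)\big]\big)^{1/p}<\infty .
\end{equation}
For stabilizing $\xi$, Fatou's lemma extends this bound to $\la=\infty$.

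In \cite{SY} stabilization is required on every \emph{Poisson-like} process.
This means a process that is dominated by a homogeneous Poisson process and
that, given its configuration outside a ball of large radius $r$, misses the
ball with probability at most $e^{-cr^d}$. We require stabilization on $\ga$
alone. The next proposition serves only to show that this is a weaker
hypothesis.

\begin{prop}
The process $\ga$ is Poisson-like.
\end{prop}

\begin{proof}
Choose $s$ with $\psi(s)\le\ka(\zero,\emptyset)/2$. Let $B:=B_{s+1}(y)$, and let
$H$ be an event determined by $\ga\setminus B$. If $\ga\cap B=\emptyset$ and
$x\in B_1(y)$, then $\ka(x,\ga)\ge\ka(\zero,\emptyset)/2$ by \eqref{loc}. Apply
\eqref{GNZ} to the indicator that $H$ occurs, $x\in B_1(y)$ and
$\ga\cap B=\{x\}$. This gives
\[
\PP[H,\ \ga\cap B\ne\emptyset]\ge a\,\PP[H,\ \ga\cap B=\emptyset],
\qquad a:=\tau\vol(B_1(\zero))\,\ka(\zero,\emptyset)/2 .
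\]
Hence $\PP[\ga\cap B=\emptyset\mid\ga\setminus B]\le1/(1+a)$. A ball of large
radius $r$ contains at least $cr^d$ disjoint balls of radius $s+1$, and we
condition on them one at a time.
\end{proof}

\subsection{Bounded perturbations}

A \emph{bounded perturbation} of $\xi$ is a family of scores
$\xi+\zeta_\la$, $1\le\la<\infty$, with the following properties. The score
$\zeta_\la$ need not be translation invariant. It stabilizes exponentially on
$\ga_\la$, with constants independent of $\la$. For every $p$ we have
$\sup_{x\in Q_\la}\E|\zeta_\la(x,\ga_\la)|^p\to0$ as $\la\to\infty$.

\section{Laws of large numbers and central limit theorems}

Let $\mu_\la$ be as in \eqref{mu}, put $\bar\mu_\la:=\mu_\la-\E\mu_\la$, and let
$\B(Q_1)$ be the class of bounded measurable functions on $Q_1$. Define
\[
E(\tau):=\E[\xi(\zero,\ga)\,\ka(\zero,\ga)].
\]

\begin{theo}[WLLN]\label{WLLN}
Let $\xi$ be stabilizing and satisfy \eqref{mom} for some $p>1$. For
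$f\in\B(Q_1)$,
\[
\lim_{\la\to\infty}\la^{-1}\E\langle f,\mu_\la\rangle
=\tau E(\tau)\int_{Q_1}f(x)\,dx .
\]
If $p>2$, then $\la^{-1}\langle f,\mu_\la\rangle$ converges in $L^2$ to the same
limit.
\end{theo}

For the second order results put
$\sigma[\zero]:=\E[\xi(\zero,\ga)^2\ka(\zero,\ga)]$ and
\[
\sigma[\zero,x]:=\E\big[\xi(\zero,\ga\cup\{x\})\,\xi(x,\ga\cup\{\zero\})\,
\ka(\zero,\ga)\,\ka(x,\ga\cup\{\zero\})\big]-E(\tau)^2 .
\]
The product of the two factors $\ka$ is the weight
$\exp(-\Delta(\{\zero,x\},\ga))$ of \cite{SY}.

\begin{theo}[Variance asymptotics]\label{VAR}
Let $\xi$ be exponentially stabilizing and satisfy \eqref{mom} for some $p>2$.
Then $\sigma[\zero,\cdot]$ is defined almost everywhere and is integrable. With
$V(\tau):=\sigma[\zero]+\tau\int_{\R^d}\sigma[\zero,x]\,dx$, we have for
$f\in\B(Q_1)$
\[
\lim_{\la\to\infty}\la^{-1}\Var\langle f,\mu_\la\rangle
=\tau V(\tau)\int_{Q_1}f(x)^2\,dx .
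\]
\end{theo}

Write $d_K(W):=\sup_t|\PP[W\le t]-\Phi(t)|$, where $\Phi$ is the standard normal
distribution function.

\begin{theo}[CLT]\label{CLT}
Let $\xi$ be exponentially stabilizing and satisfy \eqref{mom} for some $p>2$.
For $f_1,\dots,f_k\in\B(Q_1)$, the vector
$(\la^{-1/2}\langle f_i,\bar\mu_\la\rangle)_{i\le k}$ converges in law to a
centered Gaussian vector with covariances $\tau V(\tau)\int_{Q_1}f_if_j\,dx$.

Moreover, let $q\in(2,3]$ with $q<p$. If $\la\ge2$, $|f|\le1$ and
$s_\la^2:=\Var\langle f,\mu_\la\rangle>0$, then
\begin{equation}\label{rate}
d_K\big(\langle f,\bar\mu_\la\rangle/s_\la\big)
\le C(\log\la)^{(q-1)d}\,\la\,s_\la^{-q}.
\end{equation}
In particular, if $p>3$ and $V(\tau)\int_{Q_1}f^2dx>0$, the left side is at most
$C_f(\log\la)^{2d}\la^{-1/2}$, where $C_f$ may also depend on $f$.
\end{theo}

\begin{theo}\label{PERT}
Theorems \ref{WLLN}--\ref{CLT} remain true, with the same limits, if $\xi$ is
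replaced in \eqref{mu} by a bounded perturbation $\xi+\zeta_\la$. The bound
\eqref{rate} then holds for all large $\la$.
\end{theo}

\noindent{\bf Remarks.}
{\em (i) Comparison with \cite{SY}.} These are the four theorems of
\cite[Section 3]{SY}, with $2d$ in place of $3d$ in the rate. Our stabilization
and moment hypotheses involve only the point $x$ itself and no further inserted
points, as is also the case in \cite{CXY}. Two statements in the arXiv version
of \cite{SY} fail if taken literally, and we read them as in \cite{XY}. The next
two remarks explain why.

\smallskip
{\em (ii) The rate.} The printed bound divides by the variance, where the
standard deviation is meant, and it does not say that the limiting variance
must be positive. Positivity is needed. Take Poisson input on $\R$ and
$f=\mathbf 1_{[0,1/2]}$, and let
\[
\xi(x,\X):=\mathbf 1\{\X\cap(x,x+1]=\emptyset\}
-\mathbf 1\{\X\cap[x-1,x)=\emptyset\}.
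\]
The sum telescopes, and $\langle f,\mu_\la\rangle$ takes only the values $0$ and
$1$.

\smallskip
{\em (iii) The moment condition.} The printed condition takes a supremum over
$\la$ but omits the restriction to $Q_\la$ in the argument of $\xi$. We restore
it, also for perturbations; the weight $\ka\le1$ only weakens the condition.
The restriction is needed. Take Poisson input on $\R$, let $\ell$ be the
distance that can be covered from $x$ by steps to the right through $\X$ of
length at most $1$, and put
$\xi:=e^{\tau\ell/p}\,\mathbf 1\{\X\cap[x-\ell,x)=\emptyset\}$. This score
stabilizes exponentially, and $\E\,\xi(x,\Po\cup\X)^p\le1$ for all finite $\X$.
Yet for integer $\la$ the leftmost point of $\Po\cap Q_\la$ has expected score
at least $e^{\tau(\la-1)/p}(1-e^{-\tau/2})^{2\la}$, which grows exponentially
when $\tau$ is large.

\smallskip
{\em (iv) Origins of the method.} The comparison \eqref{agree} comes from
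\cite{FFG,SY}, and truncation of dependence at distance $\log\la$ from
\cite{PY2}. Redrawing independent inputs is a standard device for time series
\cite{Wu}. The statement of Lemma \ref{BE} is a special case of \cite{CS}, and
Janisch \cite{Ja} has recently treated general dependency graphs by Stein's
method and induction. The differential equation in our proof is Tikhomirov's
\cite{Ti}. Fourier methods for local functions of independent fields go back to
\cite{He,GH}, and conditioning to make summands independent is used in
\cite{GH,Ji}. The Efron--Stein inequality serves as a lower bound for
resampling differences in the recent time series preprint \cite{Stud}. What we
add is the way these ideas are combined. Efron--Stein yields the conditional
bound \eqref{damp} from the variance alone, and \eqref{damp} lets us stop
Tikhomirov's expansion after two steps.

\section{Proofs of main results}

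Subsection \ref{s41} proves the resampling lemma, and Subsection \ref{s42}
deduces Theorems \ref{WLLN} and \ref{VAR}. Subsection \ref{s43} proves the
Berry--Esseen lemma. Theorems \ref{CLT} and \ref{PERT} follow in Subsections
\ref{s44} and \ref{s45}.

In this section $|\cdot|$ denotes the maximum norm on $\Z^d$. For a signed
measure $\nu$ we write $\|\nu\|$ for its total variation, and
$\|\nu\|_q:=(\E\|\nu\|^q)^{1/q}$ if it is random. For $1\le\la\le\infty$ put
\[
\nu_\la:=\sum_{x\in\ga_\la}\xi(x,\ga_\la)\,\delta_x ,
\]
and let $\nu_{\la,z}$ be its restriction to $I_z$. By scaling we may assume
$|f|\le1$. Put $f_\la(x):=f(\la^{-1/d}x)$ on $Q_\la$ and $f_\la:=0$ elsewhere.
Then
\[
\langle f,\mu_\la\rangle=\sum_{z\in Z_\la}\langle f_\la,\nu_{\la,z}\rangle,
\qquad Z_\la:=\{z\in\Z^d:I_z\cap Q_\la\ne\emptyset\},
\]
and $Z_\la$ has at most $C\la$ elements.

\subsection{Resampling lemma}\label{s41}

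Let $\Pi_z$, $z\in\Z^d$, be copies of $\Pi$, independent of $\Pi$ and of each
other. For an integer $r\ge0$ put $D(z,r):=\bigcup_{|w-z|\le r}I_w$. Take the
particles of $\Pi$ located in $D(z,r)$ together with those of $\Pi_z$ located
outside it. This system has the law of $\Pi$. Let $\nu^r_{\la,z}$ be the measure
$\nu_{\la,z}$ computed from it. Then $\nu^r_{\la,z}$ has the law of
$\nu_{\la,z}$, and it depends on $\Pi$ only through the particles in $D(z,r)$.

\begin{lemm}\label{resample}
Let $\xi$ be stabilizing and satisfy \eqref{mom}, and let $1\le q<p$. There is
$\theta>0$ such that the following hold, uniformly in $z$, $r$ and
$1\le\la\le\infty$.
\begin{itemize}
\item[(a)] $\|\nu_{\la,z}\|_q\le Cw_p$, with $C$ depending only on $\tau,p,q$.
\item[(b)] With $\varepsilon_\la(r):=e^{-cr}+t_\la(r/2)$,
\[
\PP[\nu_{\la,z}\ne\nu^r_{\la,z}]\le C\varepsilon_\la(r),\qquad
\|\nu_{\la,z}-\nu^r_{\la,z}\|_q\le C\varepsilon_\la(r)^\theta .
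\]
\item[(c)] $\sum_{z\in Z_\la}\|\nu_{\la,z}-\nu_{\infty,z}\|_q=o(\la)$ as
$\la\to\infty$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) We have $\|\nu_{\la,z}\|\le NY$, where $N$ is the number of particles alive
in $I_z$ at time $0$, and $Y$ is the largest value of $|\xi(x,\ga_\la)|$ over
$x\in\ga_\la\cap I_z$. The Poisson variable $N$ has all moments, and
$\E Y^p\le\tau w_p^p$ by \eqref{GNZ}. H\"older's inequality gives (a).

Fix $q'\in(q,p)$ and put $\theta:=1/q-1/q'$. By (a) for $q'$ and H\"older's
inequality, any two measures $\nu,\nu'$ of the form $\nu_{\la,z}$ or
$\nu^r_{\la,z}$ satisfy
\begin{equation}\label{holder}
\|\nu-\nu'\|_q\le C\,\PP[\nu\ne\nu']^\theta .
\end{equation}

(b) Put $D:=D(z,r)$, $s:=r/2$ and
\[
\nu^*:=\sum_{x\in\ga^D\cap Q_\la\cap I_z}
\xi\big(x,\ga^D\cap Q_\la\cap B_s(x)\big)\,\delta_x .
\]
We have $\nu_{\la,z}=\nu^*$ unless one of two events occurs. The first is that
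$\ga$ and $\ga^D$ differ on some $I_w$ with $|w-z|\le s+1$. By \eqref{agree} its
probability is at most $Ce^{-cr}$. The second is that
$\xi(x,\ga_\la)\ne\xi(x,\ga_\la\cap B_s(x))$ for some $x\in\ga_\la\cap I_z$. By
\eqref{GNZ} its probability is at most $\tau t_\la(s)$. Now $\nu^*$ depends only
on the particles in $D$, so resampling leaves it unchanged. The same bound
therefore holds for $\PP[\nu^r_{\la,z}\ne\nu^*]$. This proves the first
inequality, and \eqref{holder} gives the second.

(c) Suppose $D(z,r)\subset Q_\la$. For $x\in I_z$ we then have
$\xi(x,\ga_\la)=\xi(x,\ga)$ unless $R_\infty(x)\ge r$. So
$\PP[\nu_{\la,z}\ne\nu_{\infty,z}]\le\tau t_\infty(r)$ by \eqref{GNZ}. For fixed
$r$ this applies to all but $o(\la)$ sites of $Z_\la$. By (a) and
\eqref{holder}, the sum in (c) is at most $C\la\,t_\infty(r)^\theta+o(\la)$.
Finally let $r\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{WLLN} and \ref{VAR}}\label{s42}

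{\em Means.} By \eqref{GNZ} and stationarity,
$\E\langle f_\la,\nu_\infty\rangle=\la\tau E(\tau)\int_{Q_1}f\,dx$. By Lemma
\ref{resample}(c), $\langle f_\la,\nu_\la-\nu_\infty\rangle$ is $o(\la)$ in
$L^q$ for $1\le q<p$. The case $q=1$ is the first assertion of Theorem
\ref{WLLN}.

\smallskip
{\em Covariances.} Let $p>2$. For $\la,\la'\in[1,\infty]$ consider the
covariance measure
\[
\Gamma_{z,w}:=\E[\nu_{\la,z}\otimes\nu_{\la',w}]
-\E\nu_{\la,z}\otimes\E\nu_{\la',w}.
\]
By Lemma \ref{resample}(a), $\|\Gamma_{z,w}\|\le C$. If $z\ne w$, let $r$ be the
largest integer with $2r<|z-w|$. Then $\nu^r_{\la,z}$ and $\nu^r_{\la',w}$ are
independent, so
\[
\Gamma_{z,w}=\E\big[\nu_{\la,z}\otimes\nu_{\la',w}
-\nu^r_{\la,z}\otimes\nu^r_{\la',w}\big].
\]
Replace one factor at a time, and use the Cauchy--Schwarz inequality and Lemma
\ref{resample} with $q=2$. We obtain
\begin{equation}\label{cov}
\|\Gamma_{z,w}\|\le
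C\big(\varepsilon_\la(r)^\theta+\varepsilon_{\la'}(r)^\theta\big).
\end{equation}
For $\la=\la'=\infty$ the right side tends to $0$ as $|z-w|\to\infty$. Hence
$\Var\langle f_\la,\nu_\infty\rangle=o(\la^2)$. With the case $q=2$ of the
previous paragraph, this completes the proof of Theorem \ref{WLLN}.

\smallskip
{\em Removing the boundary.} Let $\xi$ now be exponentially stabilizing. Then
\eqref{cov} reads $\|\Gamma_{z,w}\|\le Ce^{-c|z-w|}$, and in particular
\begin{equation}\label{varub}
\Var\langle f,\mu_\la\rangle\le C\la .
\end{equation}
Put $U_z:=\langle f_\la,\nu_{\la,z}-\nu_{\infty,z}\rangle$. Then
$|\Cov(U_z,U_w)|$ is bounded both by $Ce^{-c|z-w|}$ and by $C\|U_z\|_2$, hence
by their geometric mean. Summing over $w$ and $z$ gives
\begin{equation}\label{small}
\Var\sum_{z\in Z_\la}U_z\le C\sum_{z\in Z_\la}\|U_z\|_2^{1/2}
\le C\Big(\la\sum_{z\in Z_\la}\|U_z\|_2\Big)^{1/2}.
\end{equation}
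This is $o(\la)$ by Lemma \ref{resample}(c). So the standard deviations of
$\langle f,\mu_\la\rangle$ and $\langle f_\la,\nu_\infty\rangle$ differ by
$o(\la^{1/2})$.

\smallskip
{\em The limit.} Split $\nu_\infty\otimes\nu_\infty$ into its diagonal and
off-diagonal parts. Apply \eqref{GNZ} once to the first and twice to the second;
this is allowed for signed scores because $\E\|\nu_{\infty,z}\|^2<\infty$. By
stationarity, the covariance measure of $\nu_\infty$ is
\[
\tau\sigma[\zero]\,dx\,\delta_x(dy)+\tau^2\sigma[\zero,y-x]\,dx\,dy .
\]
The two terms are mutually singular. Taking the total variation on
$I_\zero\times\R^d$, we get
$\tau^2\int|\sigma[\zero,u]|\,du\le\sum_w\|\Gamma_{\zero,w}\|<\infty$. With $f$
extended by zero,
\[
\frac{\Var\langle f_\la,\nu_\infty\rangle}{\la}
=\tau\sigma[\zero]\int f^2\,dv
+\tau^2\int\sigma[\zero,u]\int f(v)f(v+\la^{-1/d}u)\,dv\,du .
\]
The inner integral is bounded by $1$. It tends to $\int f^2dv$, because
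translation is continuous in $L^2$. Dominated convergence proves Theorem
\ref{VAR}. \qed

\subsection{Berry--Esseen lemma}\label{s43}

We use two classical inequalities. Let $W$ be a square integrable function of
finitely many independent variables, and let $W^{(k)}$ result from replacing the
$k$th of them by an independent copy. The Efron--Stein inequality \cite{ES,St}
states that
\begin{equation}\label{ES}
2\Var W\le\sum_k\E(W-W^{(k)})^2 .
\end{equation}
If $W$ is centered and has characteristic function $\varphi$, then Esseen's
inequality \cite[XVI.3]{Fe} states that, for $T>0$,
\begin{equation}\label{Ess}
d_K(W)\le\frac1\pi\int_{-T}^T\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac4T .
\end{equation}

\begin{lemm}\label{BE}
Let $\omega_k$, $k\in\Z^d$, be independent random elements. Let $X_j$,
$j\in\Z^d$, be centered random variables, all but finitely many zero, such that
$X_j$ is a function of $(\omega_k)_{|k-j|\le1}$. Suppose that $W:=\sum_jX_j$ has
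variance $1$, and let $2<q\le3$. Then
\[
d_K(W)\le CL,\qquad L:=\sum_j\E|X_j|^q,
\]
where $C$ depends only on $d$ and $q$.
\end{lemm}

\begin{proof}
We may assume $L\le1$. Put $\F_j:=\sigma(\omega_k:|k-j|\le5)$ and
$M_j:=\sum_{|l-j|\le4}|X_l|$, and note that $\sum_j\E M_j^q\le CL$. Let
$T:=c_0/L$, where $c_0>0$ is small, and let $|t|\le T$. Then
$L|t|^{q-2}\le c_0^{q-2}$.

\smallskip
{\em Step 1. For every $j$,}
\begin{equation}\label{damp}
\big|\E[e^{itW}\mid\F_j]\big|\le Ce^{-ct^2}\quad\text{almost surely.}
\end{equation}
The summands that involve $\omega_k$ add up to $S_k:=\sum_{|l-k|\le1}X_l$, which
is a function of $(\omega_l)_{|l-k|\le2}$. Put
\[
g_k:=\E[e^{itS_k}\mid\omega_l,\ l\ne k],\qquad
D_k:=W-W^{(k)}=S_k-S_k^{(k)} .
\]
Given $(\omega_l)_{l\ne k}$, the variables $S_k$ and $S_k^{(k)}$ are independent
with the same law. Hence
\[
a_k:=1-\E|g_k|^2=\E[1-\cos(tD_k)]\in[0,1].
\]
We have $1-\cos u\ge u^2/2-|u|^q$ for all real $u$, and
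$\sum_k\E|D_k|^q\le CL$. So, by \eqref{ES} and the choice of $c_0$,
\[
\sum_ka_k\ge t^2-CL|t|^q\ge t^2/2 .
\]
One of the $5^d$ cosets of $5\Z^d$ carries at least a fraction $5^{-d}$ of this
sum. Delete from that coset its $3^d$ sites within distance $7$ of $j$, and call
the remaining set $K$. Then $\sum_{k\in K}a_k\ge5^{-d}t^2/2-3^d$.

Condition on $(\omega_l)_{l\notin K}$. This fixes $W-\sum_{k\in K}S_k$ and makes
the $S_k$, $k\in K$, independent. The conditional expectation of $e^{itW}$
therefore has modulus $\prod_{k\in K}|g_k|$. The cubes $\{l:|l-k|\le2\}$,
$k\in K$, are disjoint from each other and from $\{l:|l-j|\le5\}$. So the $g_k$,
$k\in K$, and $\F_j$ are independent, and
\[
\big|\E[e^{itW}\mid\F_j]\big|\le\prod_{k\in K}\E|g_k|
\le\prod_{k\in K}(1-a_k)^{1/2}\le\exp\Big(-\frac12\sum_{k\in K}a_k\Big).
\]
This proves \eqref{damp}.

\smallskip
{\em Step 2. The function $\varphi(t):=\E e^{itW}$ satisfies}
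\begin{equation}\label{ode}
|\varphi'(t)+t\varphi(t)|\le CL|t|^{q-1}e^{-ct^2}.
\end{equation}
If $G$ is centered and independent of $W-Y$, then
\begin{equation}\label{trick}
\E[Ge^{itW}]=\E[G(1-e^{-itY})e^{itW}].
\end{equation}
Put $Y_j:=\sum_{|l-j|\le2}X_l$, $Z_j:=\sum_{|l-j|\le4}X_l$ and
$G_j:=X_jY_j-\E X_jY_j$. Then $X_j$ is independent of $W-Y_j$, and $G_j$ is
independent of $W-Z_j$. In particular $\sum_j\E X_jY_j=\Var W=1$. Write
$1-e^{-itY_j}=itY_j+\rho_j$. Apply \eqref{trick} to $(X_j,Y_j)$ in
$\varphi'(t)=i\sum_j\E[X_je^{itW}]$, and then to $(G_j,Z_j)$. This gives
\[
\varphi'(t)+t\varphi(t)=\sum_j\E\big[(iX_j\rho_j-tG_j)e^{itW}\big]
=\sum_j\E[H_je^{itW}],
\]
where
\[
H_j:=iX_j\rho_j-tG_j(1-e^{-itZ_j}).
\]
Since $|\rho_j|\le2|tY_j|^{q-1}$ and $|1-e^{-itZ_j}|\le2|tZ_j|^{q-2}$, we have
\[
\E|H_j|\le2|t|^{q-1}\E\big[M_j^q+(M_j^2+\E M_j^2)M_j^{q-2}\big]
\le6|t|^{q-1}\E M_j^q .
\]
As $H_j$ is $\F_j$-measurable, \eqref{damp} gives
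$|\E[H_je^{itW}]|\le Ce^{-ct^2}\E|H_j|$. Summing over $j$ proves \eqref{ode}.

\smallskip
{\em Step 3.} We may take $c\le1/2$ in \eqref{ode}. Integrating
$(e^{t^2/2}\varphi)'=e^{t^2/2}(\varphi'+t\varphi)$ from $0$ gives
$|\varphi(t)-e^{-t^2/2}|\le CL|t|^qe^{-ct^2}$ for $|t|\le T$. By \eqref{Ess},
$d_K(W)\le CL+4/T\le CL$.
\end{proof}

\subsection{Proof of Theorem \ref{CLT}}\label{s44}

We first prove \eqref{rate}. Since $d_K\le1$, we may assume $s_\la\ge1$. By
\eqref{varub}, $\la s_\la^{-q}\ge c\la^{-1/2}$. So we may also assume that $\la$
is large, and errors of order $1/\la$ are harmless.

Put $m:=\lceil A\log\la\rceil$ and
\[
S:=\langle f,\bar\mu_\la\rangle,\qquad
S':=\sum_{z\in Z_\la}J_z,\qquad
J_z:=\langle f_\la,\nu^m_{\la,z}\rangle-\E\langle f_\la,\nu_{\la,z}\rangle .
\]
The $J_z$ are centered, and they vanish for $z\notin Z_\la$. Let $s'$ be the
standard deviation of $S'$. By Lemma \ref{resample}(b) we can fix the constant
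$A$ so large that
\begin{equation}\label{close}
\PP[S\ne S']\le C/\la,\qquad |s_\la-s'|\le\|S-S'\|_2\le C/\la .
\end{equation}
In particular $s_\la/2\le s'\le2s_\la$.

Divide $\Z^d$ into the blocks $\Lambda_k:=mk+\{0,\dots,m-1\}^d$. Let $\omega_k$
consist of the particles of $\Pi$ located in $\bigcup_{z\in\Lambda_k}I_z$
together with the copies $\Pi_z$, $z\in\Lambda_k$. The $\omega_k$ are
independent, and $X_j:=\sum_{z\in\Lambda_j}J_z/s'$ is a function of
$(\omega_k)_{|k-j|\le1}$. By H\"older's inequality and Lemma \ref{resample}(a),
\[
\sum_j\E|X_j|^q\le m^{(q-1)d}(s')^{-q}\sum_{z\in Z_\la}\E|J_z|^q
\le Cm^{(q-1)d}\la s_\la^{-q}.
\]
Lemma \ref{BE} thus bounds $d_K(S'/s')$ by the right side of \eqref{rate}. By
\eqref{close},
\[
d_K(S/s_\la)\le\PP[S\ne S']+d_K(S'/s')+\sup_t|\Phi(ts_\la/s')-\Phi(t)|
\le d_K(S'/s')+C/\la .
\]
This proves \eqref{rate}.

Suppose $V(\tau)\int f^2dx>0$. Then $s_\la^2$ is of order $\la$ by Theorem
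\ref{VAR}, so the right side of \eqref{rate} is
$O((\log\la)^{(q-1)d}\la^{1-q/2})$. For $p>3$ and $q=3$ this is the stated rate.
For any $p>2$ it tends to $0$, and hence
$\la^{-1/2}\langle f,\bar\mu_\la\rangle$ converges in law to
$N(0,\tau V(\tau)\int f^2dx)$. If $V(\tau)\int f^2dx=0$, the same convergence
follows from Theorem \ref{VAR} and Chebyshev's inequality. Applying this to
linear combinations of $f_1,\dots,f_k$ gives the joint convergence, by the
Cram\'er--Wold theorem. \qed

\subsection{Proof of Theorem \ref{PERT}}\label{s45}

For a fixed finite $\la$, the proofs of Lemma \ref{resample}(a),(b) and of
\eqref{cov}, \eqref{varub} and \eqref{rate} use only the moment and
stabilization bounds at that $\la$. They do not use translation invariance of
the score. So they apply to $\zeta_\la$ and to $\xi+\zeta_\la$ for large $\la$.

Put $U_z:=\sum_{x\in\ga_\la\cap I_z}f_\la(x)\zeta_\la(x,\ga_\la)$. By Lemma
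\ref{resample}(a), $\sup_z\|U_z\|_2\to0$. Hence $\|\sum_zU_z\|_2=o(\la)$, and the
argument for \eqref{small} gives $\Var\sum_zU_z=o(\la)$. The perturbation
therefore changes none of the limits in Theorems \ref{WLLN}--\ref{CLT}. \qed

\section{Examples of exponentially localized potentials}

The clan bound in \eqref{clan} is part of the hypothesis of \cite{SY}. For
completeness we include the subcriticality argument, in the manner of
\cite{FFG}, by which it is checked. Here $|\cdot|$ is the Euclidean norm.

\begin{prop}\label{crit}
A $\psi$-localized potential is exponentially localized if
$\psi(r)\le Ce^{-cr}$ and $\tau\int_{\R^d}\psi(|x|)\,dx<1$.
\end{prop}

\begin{proof}
Choose $a>0$ so small that $b:=\tau\int e^{a|x|}\psi(|x|)\,dx<1$. Consider
chains of particles at $x_0,\dots,x_k$, the first alive in $I_\zero$ at time $0$
and each of the others a parent of its predecessor. Give a chain the weight
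$\exp(a\sum_i|x_i-x_{i-1}|)$. Each link involves the range of one particle and
the lifetime of the next, and lifetimes have mean $1$. By the iterated Mecke
formula, the expected total weight of the chains with $k$ links is $\tau b^k$.
If $\diam\An[I_\zero]\ge r>0$, then some chain has weight at least
$e^{a(r/2-d)}$. By Markov's inequality this has probability at most
$\tau(1-b)^{-1}e^{-a(r/2-d)}$.
\end{proof}

The proposition applies whenever $\psi(r)\le e^{-C_1r}$ with $C_1$ large. It
also applies, with $\psi=\mathbf 1_{[0,r_0)}$, to any potential of finite range
$r_0$ such that $\Delta\ge0$, $\Delta(\zero,\emptyset)<\infty$ and
$\tau\vol(B_{r_0}(\zero))<1$. This includes the Strauss, hard-core and area
interaction processes at low intensity. For applications to packing, Euclidean
graphs, percolation and quantization, which consist in checking the hypotheses
for particular scores, see \cite[Sections 6 and 7]{SY}.

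\end{document}
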